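\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Gc}{G_{\C}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\id}{{\rm id}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\begin{document}
\title[Prescribing The Automorphism Group]{%
An Explicit Stein Manifold With Prescribed Connected Automorphism Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Winkelmann's theorem that each connected real
Lie group is the automorphism group of some complete hyperbolic Stein
manifold. The manifold is explicit, and its automorphisms are found
with the Schwarz lemma and Cartan's uniqueness theorem.
\end{abstract}
\maketitle

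\section{Introduction}
Bedford and Dadok \cite{BD} and Saerens and Zame \cite{SZ} showed that
each compact Lie group occurs as the group of all holomorphic
automorphisms of a strictly pseudoconvex bounded domain. Tumanov and
Shabat \cite{TS} outlined a realization of connected linear groups.
Winkelmann constructed free actions of arbitrary connected Lie groups on
complete hyperbolic Stein manifolds \cite{W1}, and later showed that all
further automorphisms can be excluded \cite{W3}.

In this note we give a short and self-contained proof of his theorem.

\begin{theorem}
Every connected real Lie group $G$ acts by holomorphic automorphisms on
some connected, complete hyperbolic Stein manifold $X$ in such a way that
the action is free (hence effective) and proper, the orbits are totally
real, and $G\to\Aut(X)$ is an isomorphism of topological groups.
One can take $\dim_{\C}X=\dim_{\R}G+1$.
\end{theorem}

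The proof in \cite{W3} takes place at the boundary. A group locally
isomorphic to $G$ is made to act on a bounded symmetric domain.
Privalov's theorem and several regularity theorems for $CR$-maps serve
to extend automorphisms across a piece of the boundary of an invariant
domain. Finally, multijet transversality yields a boundary whose
Chern-Moser invariants distinguish the orbits. The work of Shabat and
Tumanov on non-linear groups \cite{ST} relies on the same scheme.

A second proof, which is the closest to ours, is due to Kan \cite{K2}.
She perturbs a Grauert tube over $G$ and obtains
$\dim_{\C}X=\dim_{\R}G$ when $\dim G\ge2$. Her argument uses the
invariant Stein neighbourhoods of Heinzner, Huckleberry and
Kutzschebauch \cite{HHK}, her rigidity theory of Grauert tubes \cite{K1}
(which rests on a generalized Wong-Rosay theorem), and the Chern-Moser
normal form.

We need none of these tools, nor the results of \cite{W1}. No map is
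extended to a boundary hypersurface, and nothing is chosen generically.
In exchange, our manifold has one dimension more than Kan's, and its
boundary is not smooth.

The idea is to make the automorphisms preserve a holomorphic function.
Let $T$ be a thin tube around $G$ in a complexification, and let $B$ be
a disc with three punctures in asymmetric position. Our manifold $X$ is
an open subset of $T\times B$ given by one inequality. The fundamental
group and the Schwarz lemma force every automorphism of $X$ to preserve
the projection to $B$. By Cartan's theorem it then has the form
$\psi\times\id$ with $\psi\in\Aut(T)$. The inequality is chosen so that
the slice of $X$ over a point $z\in T$ determines the orbit of $z$.
Hence $\psi$ preserves every orbit, and a second use of Cartan's theorem
shows that $\psi\in G$.

Several ingredients are borrowed. Invariant neighbourhoods of $G$ in a
complexification appear in \cite{BD}, \cite{W1} and \cite{K2}, and
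\cite{BD} also uses an extra factor $\C$. Removing points in order to
destroy automorphisms is a familiar device for Riemann surfaces,
cf.~\cite{W2}, and lemma~\ref{disc} is an easy case of classical results
on their self-maps, cf.~\cite{MRR}. Smoothed distance functions with
bounded derivatives, which give us the Stein property, are a standard
tool for covering spaces, cf.~\cite{N}. For complete hyperbolicity we
combine, as Kan does in \cite{K1}, a lemma of Sibony \cite{S} with the
localization argument of Royden \cite{R}. The principle that holomorphic
families of automorphisms are constant goes back to H.~Cartan.

\subsection{Prerequisites}
We write $\Delta_s=\{w\in\C:|w|<s\}$, $\Delta=\Delta_1$ and
$\Delta^*=\Delta\setminus\{0\}$. Apart from basic Lie theory and function
theory, we use three textbook facts.
\begin{enumerate}
\item
{\em Grauert's theorem} \cite{G}: A complex manifold with a smooth
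strictly plurisubharmonic exhaustion function is Stein.
\item
{\em The Kobayashi metric} (\cite{Ko}, \cite{R}): The Kobayashi
pseudodistance $d_Y$ of a connected complex manifold $Y$ is the infimum of
the lengths of paths with respect to
\[
\kappa_Y(v)=\inf\{\lambda>0:\ \lambda f'(0)=v
\text{ for some holomorphic } f:\Delta\to Y\}.
\]
Holomorphic maps do not increase it. If $Y$ is hyperbolic, i.e.~if $d_Y$
is a distance, then $d_Y$ induces the topology of $Y$. The distance
$d_{\Delta^*}$ is complete.
\item
{\em Cartan's uniqueness theorem} (\cite{Ko}, ch.~5): A holomorphic
self-map of a connected hyperbolic manifold which fixes a point, and
whose differential at this point is the identity, is the identity map.
\end{enumerate}

\section{Tubes}
From now on $G$ is a connected real Lie group of dimension $n$. We
identify $\Lie(G)$ with $\R^n$ and put
\[
T_s=G\times\{y\in\R^n:|y|<s\}.
\]
By left multiplication on the first factor, $G$ acts freely and properly
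on $T_s$. The orbits are the fibers of the map $y=(y_1,\ldots,y_n)$.

\begin{lemma}\label{tube}
For some $c>0$ there is a $G$-invariant complex structure on $T_c$ for
which all orbits are totally real. The function $|y|^2$ is strictly
plurisubharmonic at the points where $y=0$.
\end{lemma}
\begin{proof}
Let $\tilde G$ be the universal covering of $G$, let $\Gc$ be a complex
Lie group with Lie algebra $\Lie(G)\otimes\C$, and let
$\iota:\tilde G\to\Gc$ integrate the inclusion of Lie algebras. The map
\[
\tilde G\times\R^n\to\Gc,\qquad (g,y)\mapsto\iota(g)\exp(iy)
\]
has differential $(u,v)\mapsto u+iv$ at $(e,0)$. Thus, at $(e,y)$ with
$|y|$ less than some $c>0$, its differential is invertible and takes the
tangent space of $\tilde G\times\{y\}$ to a totally real subspace. By
equivariance the same is true at $(g,y)$ for all $g$. The complex
structure pulled back to $\tilde G\times\{|y|<c\}$ is invariant under left
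multiplication by $\tilde G$, and therefore descends to $T_c$.

Where $y=0$, the Levi form of $|y|^2$ is $2\sum_j|\partial y_j|^2$. Its
null space is a complex subspace of the totally real space $\ker dy$,
hence zero.
\end{proof}

\section{The manifold $X$}
We denote points of $T_c\times\C$ by $(z,w)$ or $(g,y,w)$. Consider the
$G$-invariant functions
\[
h(y,w)=|y|^2+\sum_{j=1}^n y_j^3\re(w^j),\qquad \rho=|w|^2+h(y,w).
\]
The sum vanishes to third order along $y=0$. By lemma~\ref{tube}, $\rho$
is therefore strictly plurisubharmonic at all points $(g,0,w)$. Using
invariance and the compactness of $\{|w|\le2\}$, we fix
$0<\epsilon<\min(\frac12,\frac c2)$ such that $|y|^2$ is strictly
plurisubharmonic on $T_{2\epsilon}$ and $\rho$ is strictly
plurisubharmonic on
\[
Y=T_{2\epsilon}\times\Delta_2 .
\]
Now put $T=T_\epsilon$, $A=\{\frac12,\frac23,\frac34\}$,
$B=\Delta\setminus A$ and
\[
X=\{(z,w)\in T\times B:\ \rho(z,w)<1\}.
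\]
This is a $G$-invariant open set. We have $X\subset G\times K\subset Y$
for the compact set $K=\{(y,w):|y|\le\epsilon,\ |w|\le1\}$. For $z\in T$
let $X_z=\{w:(z,w)\in X\}$.

\begin{lemma}\label{shape}
The set $X$ has the following properties.
\begin{enumerate}
\item
It contains $T\times\Delta_{1/2}$.
\item
It contains $G\times\{0\}\times B$ as a deformation retract. In
particular it is connected.
\item
At each boundary point of $X$ in $Y$ we have $|y|=\epsilon$, $\rho=1$ or
$w\in A$.
\item
If $z,z'\in T$ and $X_z=X_{z'}$, then $y(z)=y(z')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $(y,w)\in K$ we have $h(ty,w)=\sum_j y_j^2(t^2+s_jt^3)$, where
$s_j=y_j\re(w^j)$ satisfies $|s_j|\le\frac12$. Each summand is
non-decreasing for $0\le t\le1$. Hence
\[
0\le h(ty,w)\le h(y,w)\le\tfrac32|y|^2\le\tfrac38\qquad(0\le t\le1).
\]
The upper bound shows that $\rho(z,w)<1$ for $z\in T$ and
$|w|\le\frac34$, which gives (1). The homotopy $(g,ty,w)$ gives (2). By
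the lower bound, a point of $G\times K$ with $\rho\le1$ and $|w|=1$
satisfies $\rho=1$, which gives (3).

For the same reasons, $D=X_z\cup A$ is the non-empty open set
$\{w\in\Delta:\rho(z,w)<1\}$, and $\rho(z,\cdot)=1$ on its boundary
$\partial D$ in $\C$. Suppose $X_z=X_{z'}$ and write $y=y(z)$,
$y'=y(z')$. Then
\[
\rho(z,w)-\rho(z',w)
=|y|^2-|y'|^2+\sum_{j=1}^n\big(y_j^3-(y_j')^3\big)\re(w^j)
\]
is a harmonic polynomial in $w$ which vanishes on $\partial D$. By the
maximum principle it vanishes on $D$. So all its coefficients are zero,
and $y=y'$.
\end{proof}

\section{The Stein property}
If $G$ is not compact, invariant functions cannot exhaust $X$. We add a
function which is proper on $G$ and whose Levi form is dominated by that
of $\rho$.

\begin{proposition}\label{stein}
$X$ is Stein.
\end{proposition}
\begin{proof}
Let $\ell(g)$ be the distance from $e$ to $g$ in a left-invariant
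Riemannian metric on $G$. Such a metric is complete, so $\ell$ is proper.
Moreover $|\ell(gk)-\ell(g)|\le\ell(k)$. Take a left Haar measure $dk$ and
a smooth function $\chi\ge0$ on $G$ with compact support and integral
$1$. Put $\tau(g)=\int_G\ell(gk)\chi(k)\,dk$. Then
\[
\tau(gx)-\ell(g)=\int_G\big(\ell(gk)-\ell(g)\big)\,\chi(x^{-1}k)\,dk
\qquad(g,x\in G).
\]
Taking $x=e$, we see that $\tau-\ell$ is bounded, so $\tau\ge0$ is proper.
Differentiating under the integral, we see that $\tau$ is smooth and that
the first and second derivatives of $\tau_g:x\mapsto\tau(gx)$ at $e$ are
bounded independently of $g$.

Regard $\tau$ and $\tau_g$ as functions on $Y$. On the compact set
$\{e\}\times K$ the Levi forms of the $\tau_g$ are uniformly bounded, and
that of $\rho$ is positive definite. Hence there is a $C>0$ such that
every $\tau_g+C\rho$ is strictly plurisubharmonic at the points of
$\{e\}\times K$. Translating by $g$, we find that $\tau+C\rho$ is strictly
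plurisubharmonic at the points of $G\times K$. Therefore
\[
\sigma=\tau+C\rho-\log(\epsilon^2-|y|^2)-\log(1-\rho)
-\sum_{a\in A}\log|w-a|
\]
is smooth and strictly plurisubharmonic on $X$. Each of its terms is
bounded below on $X$. So $\tau$ is bounded on any set $\{\sigma\le t\}$,
which is thus relatively compact in $Y$. This set is also closed in $Y$,
because $\sigma\to+\infty$ at every boundary point of $X$ by
lemma~\ref{shape}(3). Hence $\sigma$ is an exhaustion, and Grauert's
theorem applies.
\end{proof}

\section{Hyperbolicity}
The following lemma and its proof are due to Sibony \cite{S}.

\begin{lemma}\label{sibony}
A connected complex manifold $M$ with a bounded smooth strictly
plurisubharmonic function $u$ is hyperbolic.
\end{lemma}
\begin{proof}
We may assume $0\le u\le1$. Around a given point take a chart $x$ onto the
ball $\{|x|<3\}$, and a smooth function $0\le\theta\le1$ with compact
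support in the chart which equals $1$ on $\{|x|\le2\}$. On the compact set
$\supp\theta\cap\{|x|\ge2\}$ the Levi form of $\theta\log|x-p|$ is bounded
uniformly for $|p|\le1$. So there is a $C>0$ such that all the functions
$u_p=\theta\log|x-p|+Cu$, $|p|\le1$, are plurisubharmonic on $M$.

Let $f:\Delta\to M$ be holomorphic with $x(f(0))=p$. Then
$u_p(f(\zeta))-\log|\zeta|$ extends to a subharmonic function on $\Delta$,
which is at most $\log4+C$ by the maximum principle. At $\zeta=0$ this
yields $|(x\circ f)'(0)|\le4e^C$. Thus $\kappa_M$ is locally bounded below
by a positive multiple of the euclidean norm.
\end{proof}

Taking $u=\rho$, we see that $Y$ is hyperbolic. Hence so are its
submanifolds $X$, $T\times\Delta_{1/2}$ and $T\simeq T\times\{0\}$.

\begin{proposition}\label{complete}
$X$ is complete hyperbolic.
\end{proposition}
\begin{proof}
Let $(x_k)$ be a Cauchy sequence for $d_X$, and hence for $d_Y$. Closed
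$d_Y$-balls of some fixed positive radius are compact if their centers lie
in the compact set $\{e\}\times K$. By invariance this remains true for
centers in $G\times K$. So $x_k$ converges to a point $p\in Y$, and we
have to exclude that $p\in\partial X$.

Suppose $p\in\partial X$. We claim that near $p$ there is a holomorphic
function $F$ with $F(p)=0$ and without zeros in $X$. If $w(p)\in A$, take
$F=w-w(p)$. Otherwise, by lemma~\ref{shape}(3), we have $u<u(p)$ on $X$,
where $u$ is one of the strictly plurisubharmonic functions $\rho$ (on
$Y$) and $|y|^2$ (on $T_{2\epsilon}$). In local coordinates $x$ centered
at the point in question, Taylor's formula reads
$u-u(p)=\re F+L+o(|x|^2)$. Here $F$ is a holomorphic polynomial without
constant term and $L$ is the Levi form. As $L$ is positive definite,
$\re F\le u-u(p)$ near $p$, and the claim follows.

Choose $\delta>0$ such that $F$ is defined and $|F|<1$ on the $d_Y$-ball
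of radius $2\delta$ around $p$. Let $V$ be the concentric open ball of
radius $\delta$, and define $s\in(0,1)$ by $d_\Delta(0,s)=\delta$. If
$f:\Delta\to X$ is holomorphic and $f(0)\in V$, then
$\zeta\mapsto F(f(s\zeta))$ is defined on $\Delta$ and has values in
$\Delta^*$. Hence
\[
s\,\kappa_{\Delta^*}(dF(v))\le\kappa_X(v)
\]
for all tangent vectors $v$ at points of $V\cap X$. For large $k,l$, the
paths in $X$ from $x_k$ to $x_l$ of almost minimal length stay in $V$.
Consequently $s\,d_{\Delta^*}(F(x_k),F(x_l))\le d_X(x_k,x_l)$. Since
$\Delta^*$ is complete, $F(x_k)$ converges in $\Delta^*$. This contradicts
$F(p)=0$.
\end{proof}

\section{The punctured disc}
\begin{lemma}\label{disc}
A holomorphic map $f:B\to B$ which induces an isomorphism of fundamental
groups is the identity.
\end{lemma}
\begin{proof}
Being bounded and non-constant, $f$ extends to a holomorphic map
$\Delta\to\Delta$. Let $a\in A$. If $f$ omitted $a$ on $\Delta$, the image
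of every loop would have winding number zero around $a$, and $f_*$ would
not be surjective. Since $f(B)\subset B$, it follows that $a\in f(A)$.
Thus $f$ permutes the finite set $A$.

The three pairs of points of $A$ have the distinct Poincar\'e distances
$\frac12\log\frac75$, $\frac12\log\frac53$ and $\frac12\log\frac73$. By
the Schwarz lemma $f$ increases none of them. So $f$ maps each pair to
itself, and therefore fixes $A$ pointwise. A holomorphic self-map of
$\Delta$ with two fixed points is the identity.
\end{proof}

\begin{proposition}\label{base}
Every $\phi\in\Aut(X)$ satisfies $w\circ\phi=w$.
\end{proposition}
\begin{proof}
By lemma~\ref{shape}(2) we have $\pi_1(X)\simeq\pi_1(G)\times\pi_1(B)$,
and $w:X\to B$ induces the second projection. The group $\pi_1(G)$ is
abelian, while $\pi_1(B)$ is free of rank three and has trivial center.
Hence, for any base point, $w$ induces an isomorphism
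\[
\pi_1(X)/\text{center}\ \longrightarrow\ \pi_1(B).
\]
For $g\in G$ the holomorphic section $s_g:B\to X$, $s_g(w)=(g,0,w)$,
induces the inverse isomorphism. As $\phi_*$ maps center onto center,
lemma~\ref{disc} applies to $w\circ\phi\circ s_g$.

Thus the holomorphic function $w\circ\phi-w$ vanishes on
$G\times\{0\}\times B$. This set contains the totally real submanifold
$G\times\{0\}\times(-\frac12,\frac12)$, whose real dimension is
$n+1=\dim_{\C}X$. By the identity principle the function vanishes on $X$.
\end{proof}

\section{Rigidity}
It remains to apply Cartan's uniqueness theorem twice.

\begin{proposition}\label{product}
Every $\phi\in\Aut(X)$ is the restriction of $\psi\times\id$ for some
$\psi\in\Aut(T)$.
\end{proposition}
\begin{proof}
By prop.~\ref{base} we may write $\phi(z,w)=(\psi_w(z),w)$. For
$|w|<\frac12$ the fiber of $X$ over $w$ is all of $T$ by
lemma~\ref{shape}(1), so $\psi_w\in\Aut(T)$. Consider the holomorphic
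self-map
\[
(z,w)\mapsto\big(\psi_0^{-1}(\psi_{w^2}(z)),\,w\big)
\]
of the hyperbolic manifold $T\times\Delta_{1/2}$. It fixes $T\times\{0\}$
pointwise. Because $w$ enters the first component only through $w^2$, its
differential at these points is the identity. By Cartan's theorem it is
the identity map. Hence the holomorphic maps $\phi$ and $\psi_0\times\id$
from $X$ to $T\times\C$ agree on $T\times\Delta_{1/4}$. Since $X$ is
connected, they agree everywhere.
\end{proof}

\begin{lemma}\label{orbits}
If $\psi\in\Aut(T)$ and $y\circ\psi=y$, then $\psi$ is given by an element
of $G$.
\end{lemma}
\begin{proof}
After composing with an element of $G$ we may assume that $\psi$ fixes
$o=(e,0)$. Differentiating $y\circ\psi=y$ at $o$, we see that the
complex-linear map $d\psi_o-\id$ has its image in the totally real space
$\ker dy_o$. So this map is zero, and $\psi=\id$ by Cartan's theorem.
\end{proof}

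\section{Proof of the Main theorem}
\begin{proof}
The manifold $X$ is connected and has dimension $n+1$. It is Stein by
prop.~\ref{stein} and complete hyperbolic by prop.~\ref{complete}. It is
the product of $G$ and an open subset of $\R^n\times\C$, so the $G$-action
is free and proper. By lemma~\ref{tube}, $G$ acts by holomorphic
automorphisms and with totally real orbits.

Let $\phi\in\Aut(X)$. By prop.~\ref{product} it is the restriction of an
automorphism $\psi\times\id$ of $T\times\C$. Since $\phi(X)=X$, we have
$X_{\psi(z)}=X_z$ for all $z\in T$. Lemma~\ref{shape}(4) gives
$y\circ\psi=y$, and lemma~\ref{orbits} shows that $\phi$ is the action of
an element of $G$.

Thus the homomorphism $G\to\Aut(X)$ is bijective. It is continuous for
the compact-open topology. So is its inverse, which sends $\phi$ to the
$G$-component of $\phi(e,0,0)$.
\end{proof}

\end{document}
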